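\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\gr}{\mathrm{gr}}

\title{Low-intensity Voronoi percolation and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical probability of Voronoi percolation on an infinite transitive graph tends to $0$ with the intensity if and only if the graph has superpolynomial growth. In particular, this happens on every group of intermediate growth. We also bound the critical probability from above and below in terms of the growth function. The bounds show that it equals $\lambda^{1+o(1)}$ at intensity $\lambda$ on every transitive graph of exponential growth.
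\end{abstract}

\section{Introduction}

\textbf{Motivation.} Voronoi percolation has two parameters: the intensity $\lambda$ of the nuclei and the probability $p$ that a cell is black. In $\R^d$, $d\geq2$, the first can be scaled away, and the critical probability is a number in $(0,1)$, see \cite{BBQ}. In other spaces, lowering the intensity exposes the cells to the large-scale geometry. Benjamini \& Schramm \cite{BS} showed that the critical probability $p_c(\lambda)$ of the hyperbolic plane tends to $0$ with $\lambda$, and Hansen \& M\"uller \cite{HM} found its asymptotics.

The low-intensity regime has received much attention since the study of its limiting tessellations in \cite{Bhu,DCELU,FMW}. Greb\'ik \& Recke \cite{GR} proved that even the uniqueness threshold vanishes in the limit on higher rank symmetric spaces with property (T). The same holds on products of trees \cite{DGKRW}, but not on hyperbolic spaces \cite{IM}. These results all concern particular non-amenable spaces. They leave open the basic question of which geometries have $p_c(\lambda)\to0$. To our knowledge, the answer was not known for any graph of intermediate growth. On such graphs, even the existence of a supercritical phase for Bernoulli percolation was a long-standing problem, solved in \cite{DGRSY} and again in \cite{EST}.\\

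\textbf{Main results.} We answer this question for all transitive graphs. Throughout, $G=(V,E)$ is an infinite, connected, locally finite, vertex-transitive graph of degree $\Delta$, and $v(n)$ is the number of vertices in a ball of radius $n$. We say that $G$ has \emph{polynomial growth} if $v(n)\leq Cn^d$ for some $C,d$ and all $n\geq1$, and \emph{superpolynomial growth} otherwise. It has \emph{exponential growth} if $\gr\coloneqq\lim_n v(n)^{1/n}>1$.

Let $\lambda\in(0,1]$ and $p\in[0,1]$. Independently, each vertex is a black nucleus with probability $p\lambda$, a white nucleus with probability $(1-p)\lambda$, and not a nucleus otherwise. Every vertex then takes the color of its nearest nucleus. Ties are broken by independent uniform labels on the nuclei, although the rule will play no role. Set
\[
p_c(\lambda)\coloneqq\inf\big\{p:~\P[\text{there is an infinite connected set of black vertices}]>0\big\}.
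\]

\begin{theorem}[Dichotomy]\label{thm:main}
If $G$ has superpolynomial growth, then $\lim_{\lambda\to0}p_c(\lambda)=0$. If $G$ has polynomial growth, then $\inf_{\lambda\in(0,1]}p_c(\lambda)>0$.
\end{theorem}

The first statement comes from a quantitative estimate. For $\lambda\leq1/(\Delta+1)$, define
\begin{equation}\label{eq:radii}
r\coloneqq\max\{n:~\lambda v(n)\leq1\},\qquad R\coloneqq\min\big\{n:~\lambda v(n)\geq\log(4v(3n+1))\big\}.
\end{equation}
Thus $r\geq1$ is the typical distance from a vertex to the nearest nucleus. The radius $R$ is only slightly larger: we will see that $v(R)\leq C\lambda^{-1}\log(1/\lambda)$.

\begin{theorem}[Bounds on the threshold]\label{thm:bounds}
Let $\lambda\leq1/(\Delta+1)$.
\begin{enumerate}[(i)]
\item If $G$ is unimodular and has superpolynomial growth, then for some $C=C(\Delta)<\infty$,
\[
p_c(\lambda)\leq\frac{C}{\lambda v(2r)}.
\]
\item If $G$ has exponential growth, then $p_c(\lambda)\leq e^2/(\lambda\,\gr^{2r})$.
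\item For every $G$, one has $p_c(\lambda)\geq1/(2\lambda v(2R+1))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Graphs of subexponential growth are unimodular, so (i) and (ii) together cover all graphs of superpolynomial growth. Part (i) is the main point of the paper. We do not address the existence of $\lim_{\lambda\to0}p_c(\lambda)$ under polynomial growth, nor the uniqueness threshold.
\end{remark}

\textbf{Applications.} By Gromov's theorem \cite{Gro}, Theorem~\ref{thm:main} says that a finitely generated infinite group is virtually nilpotent if and only if $p_c(\lambda)$ stays bounded away from $0$ on one, or equivalently all, of its Cayley graphs. For instance, $p_c(\lambda)\to0$ on the Grigorchuk group. When the growth is regular, Theorem~\ref{thm:bounds} also identifies the exponent.

\begin{corollary}\label{cor:exponent}
There is $c=c(\Delta)>0$ such that $p_c(\lambda)\geq c\lambda/\log^2(1/\lambda)$ for all $\lambda\leq1/(\Delta+1)$. If $\log v$ is regularly varying with index $\alpha\in(0,1]$, then
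\[
p_c(\lambda)=\lambda^{2^\alpha-1+o(1)}\quad\text{as }\lambda\to0.
\]
In particular, $p_c(\lambda)=\lambda^{1+o(1)}$ whenever $G$ has exponential growth.
\end{corollary}

\textbf{Strategy of proof.} Two black nuclei at distance at most $2r$ are connected with probability bounded below, and a black nucleus has about $p\lambda v(2r)$ such partners. One therefore expects percolation as soon as this number is large. We prove it by the second moment method along a random path, an approach due to Kesten (see \cite{CD}) and developed by Benjamini, Pemantle \& Peres \cite{BPP}. What is needed is a random path with steps of length at most $2r$, such that the overlap of two independent copies has an exponential moment. Under exponential growth a random geodesic works, in the spirit of \cite{Lyo}.

In general, the natural candidate is the random walk with steps uniform in a ball of radius $2r$. It fails because the walk occasionally lingers in a small region, where a second copy can meet it many times. The usual remedy for such rare degeneracies, used for example in \cite{DGRSY}, is to open a geodesic through the bad region. Here the cost of doing so depends on $r$. We cannot afford this, since all we know is that $v(2r)/v(r)\to\infty$, with no useful rate.

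Instead, we pass from the free walk to a path that never lingers through a sequence of intermediate laws, one for each scale. At each scale we concatenate $M$ paths of the previous scale and condition on their being well separated. This multiplies the density by at most $2$. On the other hand, concatenation divides the largest transition probability by a large power of $M$, which absorbs the loss. This \emph{flattening} estimate is in the spirit of \cite{BG}. We obtain it from the structure theorem of Tessera \& Tointon \cite{TT1}, through a variant of the argument of Coulhon \& Saloff-Coste \cite{CSC}. Separation is measured with the transition kernels of the earlier laws, and not with the graph distance. This is what makes all constants independent of $r$.\\

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects facts on volume growth, sets up the second moment method and proves Theorem~\ref{thm:bounds}(ii). In Section~\ref{sec:paths} we construct the random path and prove Theorem~\ref{thm:bounds}(i), assuming the flattening estimate. That estimate is proved in Section~\ref{sec:flat}. Section~\ref{sec:lower} contains the lower bounds and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exponent}.\\

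\textbf{Notation.} We write $d$ for the graph distance, $B(x,n)$ for closed balls and $o$ for a fixed vertex. We often use that $v(m+n)\leq v(m)v(n)$. We set $b\coloneqq p\lambda$. ``Invariant'' means invariant under $\mathrm{Aut}(G)$. A kernel is a non-negative matrix $K$ indexed by $V$, and $\max K$ is the supremum of its entries. Unless stated otherwise, $c,C\in(0,\infty)$ depend only on $\Delta$ and may change from line to line.

\section{Volume growth and open paths}\label{sec:prelim}

We use the following results on transitive graphs. Parts (a) and (b) extend the theorem of Breuillard, Green \& Tao \cite{BGT} for groups.

\begin{theorem}\label{thm:growth}
Let $H$ be a connected, locally finite, vertex-transitive graph with growth function $v_H$.
\begin{enumerate}[(a)]
\item \textup{\cite{TT1}} For every $K$ there is $n_0$, depending only on $K$, such that $H$ has polynomial growth whenever $v_H(3n)\leq Kv_H(n)$ for some $n\geq n_0$.
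\item \textup{\cite{TT1,TT2}} If $\liminf_n v_H(2n)/v_H(n)<\infty$, then $H$ has polynomial growth.
\item \textup{\cite{Gro,Tro}} If $H$ has polynomial growth, then $v_H(n)/n^k$ is bounded away from $0$ and $\infty$ for some integer $k$.
\end{enumerate}
\end{theorem}

Apply (a) with $K=3^{52}$ at the scales $3^in_0$. This gives a \emph{universal} constant $c_0>0$ such that every such $H$ of superpolynomial growth satisfies
\begin{equation}\label{eq:uniform}
v_H(n)\geq c_0\,n^{52}\,v_H(1)\qquad\text{for all }n\geq1.
\end{equation}

We refer to \cite[Chapter 8]{LP} for unimodularity. If $G$ is unimodular, every invariant kernel satisfies the mass transport principle $\sum_yK(o,y)=\sum_yK(y,o)$. In particular, invariant stochastic kernels are doubly stochastic. If $G$ is not unimodular, then it is non-amenable \cite{SW}, and so has exponential growth.

Until the end of Section~\ref{sec:flat}, we fix $\lambda\leq1/(\Delta+1)$ and take $r$ as in \eqref{eq:radii}. A \emph{step} is a triple $e=(e^-,m,e^+)$ of vertices with $e^-,e^+\in B(m,r)$. We write $B_e\coloneqq B(m,r)$. A \emph{path} is a finite sequence $\gamma=(e_1,\dots,e_n)$ of steps with $e_t^+=e_{t+1}^-$. Its vertices are $x_0\coloneqq e_1^-$ and $x_t\coloneqq e_t^+$. Set
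\[
S(\gamma)\coloneqq\{x_0,\dots,x_n\},\qquad U(\gamma)\coloneqq\bigcup_{t}B_{e_t}.
\]
We call $\gamma$ \emph{open} if every vertex of $S(\gamma)$ is a black nucleus and $U(\gamma)$ contains no white nucleus.

\begin{lemma}\label{lem:second}
Let $b>0$. For two paths, set
\[
W(\gamma,\gamma')\coloneqq b^{-|S(\gamma)\cap S(\gamma')|}\exp\big(2\lambda|U(\gamma)\cap U(\gamma')|\big).
\]
Suppose that there is $A<\infty$ with the following property. For every $n$ there is a random path from $o$, taking finitely many values, which ends outside $B(o,n)$ with probability at least $1/2$ and whose independent copies $\gamma,\gamma'$ satisfy $\E[W(\gamma,\gamma')]\leq A$. Then $p\geq p_c(\lambda)$.
\end{lemma}

\begin{proof}
Suppose that $B(m,r)$ contains a black nucleus $x$ and no white nucleus. Let $z$ lie on a geodesic from $m$ to $x$. Every nearest nucleus of $z$ is within distance $d(z,x)$ of $z$, hence within distance $d(m,x)\leq r$ of $m$, and so is black. The geodesic is therefore black. It follows that the vertices of an open path lie in one black cluster.

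Next, we compare the probabilities vertex by vertex. A vertex of $S(\gamma)\cap S(\gamma')$ contributes a factor $1/b$ to the ratio
\[
\frac{\P[\gamma\text{ and }\gamma'\text{ are open}]}{\P[\gamma\text{ is open}]\,\P[\gamma'\text{ is open}]}.
\]
Any other vertex of $U(\gamma)\cap U(\gamma')$ contributes $(1-(1-p)\lambda)^{-1}\leq e^{2\lambda}$, and the remaining vertices contribute $1$. So the ratio is at most $W(\gamma,\gamma')$.

Let $\nu$ be the law of the random path, and let $Z$ be the sum of $\nu(\gamma)\mathbf 1_{\gamma\text{ open}}/\P[\gamma\text{ is open}]$ over the paths ending outside $B(o,n)$. Then $\E Z\geq1/2$ and $\E Z^2\leq A$, so $\P[Z>0]\geq1/(4A)$. Letting $n\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
Suppose that $b\,\gr^{2r}>e^2$, and choose $g\in(1,\gr)$ with $bg^{2r}>e^2$. Since $v(n)g^{-n}\to\infty$, there are arbitrarily large $n$ such that
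\begin{equation}\label{eq:record}
v(n-k)\leq g^{-k}v(n)\qquad\text{for all }0\leq k\leq n.
\end{equation}
Fix such an $n$ and let $y$ be uniform in $B(o,n)$. Take a geodesic $z_0,z_1,\dots$ from $o$ to $y$, and set $z_k=y$ for $k\geq d(o,y)$. Let $\gamma$ consist of the steps $e_t=(z_{2r(t-1)},z_{2rt-r},z_{2rt})$, stopped at the first $t\geq1$ with $2rt\geq d(o,y)$. Write $m_t\coloneqq z_{2rt-r}$, and note that $d(o,m_t)\geq2r(t-1)$.

Let $\gamma'$ be an independent copy, with endpoint $y'$. Let $\tau\geq1$ be the last $t$ such that $B_{e_t}$ meets $U(\gamma')$. Since $\lambda v(r)\leq1$, we have $W(\gamma,\gamma')\leq b^{-\tau-1}e^{2\tau}$. If $\tau=t$, then the geodesic to $y'$ passes within distance $2r$ of $m_t$, and hence $d(m_t,y')\leq n-2r(t-3)$. By \eqref{eq:record}, this has conditional probability at most $g^{-2r(t-3)}$ given $\gamma$. Therefore
\[
\E[W(\gamma,\gamma')]\leq\sum_{t\geq1}b^{-t-1}e^{2t}g^{-2r(t-3)}<\infty,
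\]
uniformly in $n$. As $n\to\infty$, the endpoint $y$ leaves every fixed ball with high probability, so Lemma~\ref{lem:second} applies.
\end{proof}

\section{Sparse random paths}\label{sec:paths}

In this section and the next, $G$ is unimodular and has superpolynomial growth. Let $N\coloneqq v(2r)$ and
\[
P(x,y)\coloneqq N^{-1}\mathbf 1_{d(x,y)\leq2r}.
\]
The following estimate is proved in Section~\ref{sec:flat}.

\begin{proposition}[Flattening]\label{prop:flat}
There is an integer $M=M(\Delta)\geq16$ such that every invariant stochastic kernel $Q$ of finite range satisfies
\[
\max\big(Q(PQ)^{M-1}\big)\leq\tfrac12M^{-12}\max Q.
\]
\end{proposition}

We fix this $M$. Constants $c,C$ may thus depend on $M$.

\subsection{Hierarchies}

Give each step the weight
\[
w(e)\coloneqq\frac1{N\,|B(e^-,r)\cap B(e^+,r)|}.
\]
Two balls of radius $r$ meet exactly when their centers are within distance $2r$. Hence the steps with given $e^-$ have total weight $1$. By mass transport, the steps with a given middle vertex also have total weight $1$.

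A \emph{law} is an invariant family, indexed by the starting vertex, of probability measures on paths of a given length. Its \emph{kernel} gives the distribution of the endpoint, and is doubly stochastic. We write $\nu\otimes\nu'$ for the law obtained by running $\nu$ and then, independently, $\nu'$ from the endpoint. Let $\nu_0$ be the law of one step chosen with probabilities $w$. Its kernel is $P$. We will repeatedly use that a product of doubly stochastic kernels has $\max$ at most that of any factor.

Let $L_j\coloneqq2M^j-1$, so that $L_0=1$ and $L_{j+1}=ML_j+M-1$. A \emph{hierarchy} is a sequence of laws $\nu_0,\nu_1,\dots,\nu_J$, where $\nu_j$ is a law on paths of length $L_j$ with kernel $Q_j$, such that
\begin{enumerate}[(H1)]
\item the first $L_j$ steps under $\nu_{j+1}$ have law $\nu_j$;
\item $\nu_{j+1}\leq2\,\nu_j\otimes(\nu_0\otimes\nu_j)^{\otimes(M-1)}$;
\item $\max Q_j\leq M^{-12j}/N$.
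\end{enumerate}

Fix a hierarchy. We organize time accordingly, with the $t$-th step occupying $[t-1,t]$. A \emph{$j$-block} is an interval $[2M^jk,\,2M^jk+L_j]$ with $k\geq0$, and a \emph{link} is an interval $[2k+1,2k+2]$. Each $(j+1)$-block consists of $M$ $j$-blocks separated by links. Blocks and links are called \emph{pieces}. We attach the law $\nu_j$ to each $j$-block and $\nu_0$ to each link.

For integers $0\leq s<t$ with $t-s\leq L_J$, the maximal pieces contained in $[s,t]$ tile this interval. Let $\nu_{s,t}$ be the concatenation of their laws, and let $K_{s,t}$ be its kernel. For $1\leq g\leq L_J$, set
\[
\cK_g\coloneqq\{K_{s,s+g}:~s\geq0\}.
\]
Finally, for $1\leq h\leq L_J+1$, let $\pi_h(x,\cdot)$ be the distribution of the $h$-th step under $\nu_0\otimes\nu_J$ started at $x$. By (H1), none of these objects changes when the hierarchy is extended.

The next lemma says that, up to polynomial factors, $\nu_J$ has the Markov property and a fast decaying heat kernel.

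\begin{lemma}\label{lem:cut}
\begin{enumerate}[(a)]
\item For $g\leq L_J$, one has $|\cK_g|\leq Mg$, and $\max K\leq Cg^{-12}/N$ for all $K\in\cK_g$.
\item Let $0=t_0<\dots<t_k\leq L_J$ and $g_a\coloneqq t_a-t_{a-1}$. The law of the first $t_k$ steps under $\nu_J$ is at most
\[
\Big(\prod_{a=1}^k16g_a\Big)\,\nu_{t_0,t_1}\otimes\dots\otimes\nu_{t_{k-1},t_k}.
\]
\item For $h\geq2$, the probability that the $h$-th step equals $e$ is at most $Ch^{-11}w(e)/N$, both under $\nu_J$ and under $\nu_0\otimes\nu_J$. Moreover, $\sum_x\pi_h(x,e)\leq256h\,w(e)$ for all $h\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j$ be minimal with $L_j\geq g$. The family of pieces of length at most $g$ has period $2M^j\leq Mg$, which gives the first claim. If $g\geq4$, let $\ell$ be maximal with $4M^\ell\leq g$. Every interval of length $g$ contains an $\ell$-block, so by (H3) we get $\max K\leq M^{-12\ell}/N\leq(4M/g)^{12}/N$. If $g<4$, simply use $\max K\leq1/N$.

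(b) By (H1), we may assume that $J$ is minimal with $L_J\geq t_k$. Starting from $[0,L_J]$, use (H2) to split every block that has some $t_a$ in its interior. The resulting pieces inside $[t_{a-1},t_a]$ are exactly the maximal pieces of this interval. After summing over the steps that follow $t_k$, we obtain the claimed bound with the prefactor $2^n$, where $n$ is the number of blocks that were split.

To estimate $n$, fix $1\leq j\leq J$ and break the sequence $t_0,\dots,t_k$ at the gaps of size at least $2M^j$. A run spanning a length $\sigma$ meets at most $2+\sigma/(2M^j)$ of the $j$-blocks. So the number of split $j$-blocks is at most
\[
2+2\sum_a\min\{1,g_a/(2M^j)\}.
\]
Let $\Sigma\coloneqq\sum_a(1+\log_Mg_a)$. Summing over $j$ gives $n\leq2J+2\Sigma$. Since $t_k\leq2^{k-1}\prod_ag_a$, we also have $J\leq1+\log_Mt_k\leq\Sigma$. Hence $2^n\leq16^\Sigma\leq\prod_a16g_a$, as $M\geq16$.

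(c) Apply (b) with $t_1=h-1$ and $t_2=h$. Under $\nu_J$ started at $x$, the $h$-th step equals $e$ with probability at most $256h\,K_{0,h-1}(x,e^-)w(e)$. This also holds for $h=1$ if $K_{0,0}$ denotes the identity. Consequently $\pi_h(x,e)\leq256h\,(PK_{0,h-2})(x,e^-)w(e)$ for $h\geq2$. The claims follow from (a) and double stochasticity.
\end{proof}

\subsection{Construction of a sparse hierarchy}

We now define what it means for a path not to linger. A \emph{state} $\sigma$ is either a step or a vertex. For a vertex we set $\sigma^-=\sigma^+=\sigma$ and $w(\sigma)=1$. To each step $e$ we associate the following measure on states:
\begin{equation}\label{eq:mu}
\mu_e\coloneqq\delta_{e^-}+\delta_{e^+}+\sum_{e'\text{ step}}\frac{|B_e\cap B_{e'}|}{v(r)^2}\,w(e')\,\delta_{e'}.
\end{equation}
It records the ways in which another path can overlap with $e$. Since $\sum_m|B_e\cap B(m,r)|=v(r)^2$, its total mass is $3$. For a kernel $K$ and steps $e,e'$, set
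\[
I_K(e,e')\coloneqq\iint K(\sigma^+,\tau^-)\,\mu_e(d\sigma)\,\mu_{e'}(d\tau).
\]
By mass transport, for each vertex $y$ and each choice of sign,
\[
\sum_{e'}w(e')\,\mu_{e'}\{\tau:~\tau^\pm=y\}=3.
\]
Hence, if $K$ is doubly stochastic, $\sum_{e'}w(e')I_K(e,e')=\sum_{e'}w(e')I_K(e',e)=9$. Define
\[
\Phi_T(e,e')\coloneqq\sum_{1\leq g\leq T/(2M)}\ \sum_{K\in\cK_g}\big(I_K(e,e')+I_K(e',e)\big).
\]
Lemma~\ref{lem:cut}(a) gives $\sum_{e'}w(e')\Phi_T(e,e')\leq18M(T/2M)^2\leq T^2$.

We consider the set of steps that are too close to $e$ at time lag $T$, and the set of vertices from which such a step is too likely to follow:
\begin{align*}
\cD_T(e)&\coloneqq\big\{e':~\Phi_T(e,e')>T^{-4}/N\big\},\\
\cF_a(e)&\coloneqq\Big\{x:~\sum_{1\leq h\leq a/M}\pi_h\big(x,\cD_{a+h}(e)\big)>a^{-2}\Big\}.
\end{align*}
Markov's inequality and Lemma~\ref{lem:cut}(c) give
\begin{equation}\label{eq:small}
w(\cD_T(e))\leq NT^6,\qquad|\cF_a(e)|\leq a^2\sum_{h\leq a/M}256h\,N(2a)^6\leq CNa^{10}.
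\end{equation}

Let $T_0$ be a large integer, to be chosen. A path $(e_1,\dots,e_n)$ is \emph{sparse} if
\begin{enumerate}[(S1)]
\item $e_k\notin\cD_{k-i}(e_i)$ whenever $k-i\geq2T_0$;
\item $e_n^+\notin\cF_{n-i}(e_i)$ whenever $n-i\geq T_0$.
\end{enumerate}
Only (S1) will enter the second moment computation. Condition (S2) ensures that the path can be continued.

Note that the laws $\nu_0,\dots,\nu_j$ suffice to define sparseness for paths of length $n\leq L_{j+1}$. Indeed, the parameters involved satisfy $a<2M^{j+1}$ and $T<4M^{j+1}$, so that $h\leq L_j$ and $g\leq L_j$. Sparseness is an invariant property.

\begin{proposition}\label{prop:construct}
There are $T_0=T_0(\Delta)$ and an infinite hierarchy $(\nu_j)_{j\geq0}$ such that each $\nu_j$ is supported on sparse paths.
\end{proposition}

\begin{proof}
Paths of length one are sparse, and $\nu_0$ satisfies (H3). Suppose that $\nu_0,\dots,\nu_j$ have been constructed. Write a path with law $\nu_j\otimes(\nu_0\otimes\nu_j)^{\otimes(M-1)}$ as
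\[
\beta_1\,s_2\,\beta_2\cdots s_M\,\beta_M=(e_1,\dots,e_{L_{j+1}}),
\]
where the $\beta_\ell$ have length $L_j$ and the $s_\ell$ are single steps. We claim that, for a suitable $T_0$ not depending on $j$ or $r$,
\begin{equation}\label{eq:extend}
\P[\text{the path is sparse}\mid\beta_1]\geq\tfrac12\qquad\text{almost surely.}
\end{equation}
Given this, define $\nu_{j+1}$ by sampling $\beta_1$ from $\nu_j$, and then sampling the rest conditionally on the whole path being sparse. Properties (H1) and (H2) are immediate. Also $Q_{j+1}\leq2Q_j(PQ_j)^{M-1}$, so (H3) follows from Proposition~\ref{prop:flat}.

It remains to prove \eqref{eq:extend}. All probabilities below are conditional on $\beta_1$. Each $\beta_\ell$ is almost surely sparse, so for (S1) we only need to consider pairs $i<k$ that do not belong to the same $\beta_\ell$. For such a pair, let $T\coloneqq k-i\geq2T_0$, and let $\ell\geq2$ and $h\geq1$ be such that $e_k$ is the $h$-th step of $s_\ell\beta_\ell$. We call the pair \emph{near} if $e_i$ belongs to $\beta_{\ell-1}$ and $h\leq a/M$, where $a\coloneqq T-h$ is the number of steps of $\beta_{\ell-1}$ after $e_i$.\\

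\textbf{Step 1:} \textit{Near pairs.} For a near pair, $a\geq T/2\geq T_0$. Fix $i$ and condition on the path up to the end of $\beta_{\ell-1}$. The continuation $s_\ell\beta_\ell$ has law $\nu_0\otimes\nu_j$. By (S2) for $\beta_{\ell-1}$, the probability that some near pair $(i,k)$ violates (S1) is at most $a^{-2}$. Summing over $i$, near pairs contribute at most
\[
M\sum_{a\geq T_0}a^{-2}\leq C/T_0.
\]

\textbf{Step 2:} \textit{The other pairs.} We show that, conditionally on $\beta_1$ and $e_1,\dots,e_i$, the distribution of $e_k$ is at most $CT^{-11}w/N$. There are three cases.
\begin{itemize}
\item If $e_i$ belongs to $\beta_{\ell-1}$, then $h>a/M$ and so $h\geq T/(M+1)$. We take $T_0\geq M+1$, so that $h\geq2$. Condition on the path up to the end of $\beta_{\ell-1}$ and apply Lemma~\ref{lem:cut}(c).
\item If $e_i$ is $s_\ell$, then $e_k$ is the $T$-th step of $\beta_\ell$. Again Lemma~\ref{lem:cut}(c) applies.
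\item Otherwise $e_i$ comes before $\beta_{\ell-1}$, and $\ell\geq3$. By (H3), the endpoint of $\beta_{\ell-1}$ takes any given value with conditional probability at most $M^{-12j}/N$. This is at most $CT^{-12}/N$, because $T<2M^{j+1}$. Now use $\sum_x\pi_h(x,e)\leq256T\,w(e)$.
\end{itemize}
By \eqref{eq:small}, the pair violates (S1) with probability at most $CT^{-5}$. Each pair under consideration has one of the steps $s_2,\dots,s_M$ among $e_i,\dots,e_k$, so there are at most $M(T+1)$ of them with lag $T$. Their total contribution is at most $C/T_0$.\\

\textbf{Step 3:} \textit{The endpoint.} If $e_i$ belongs to $\beta_M$, then (S2) is inherited from $\beta_M$. For the other indices, condition on everything before $\beta_M$. The endpoint then takes any given value with probability at most $M^{-12j}/N\leq CL_{j+1}^{-12}/N$. By \eqref{eq:small} and a union bound, (S2) fails with probability at most $C/L_{j+1}$. Since (S2) is empty unless $L_{j+1}>T_0$, this contribution is also at most $C/T_0$.

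Choosing $T_0$ large gives \eqref{eq:extend}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}(i)}

Take the hierarchy of Proposition~\ref{prop:construct}. By (H3), a path from $o$ with law $\nu_J$ ends outside any given ball with probability tending to $1$ as $J\to\infty$. In view of Lemma~\ref{lem:second}, it is enough to prove the following.

\begin{lemma}\label{lem:overlap}
There is $C_1=C_1(\Delta)$ such that the following holds whenever $bN\geq C_1$. For every $J$ and every sparse path $\gamma$ from $o$, a path $\gamma'$ from $o$ with law $\nu_J$ satisfies $\E[W(\gamma,\gamma')]\leq C/b$.
\end{lemma}

\begin{proof}
Write $\gamma=(e_1,\dots,e_n)$ and $\mu_i\coloneqq\mu_{e_i}$. Denote the steps and vertices of $\gamma'$ by $e_t'$ and $x_t'$. As in Khas'minskii's lemma \cite{Kha}, we expand $W$ over the times at which $\gamma'$ overlaps with $\gamma$.\\

\textbf{Step 1:} \textit{Expansion over slots.} A \emph{slot} is either a singleton $\{t\}$ or an interval $[t-1,t]$, with integer endpoints and contained in $[1,L_J]$. The state of $\gamma'$ in the slot is $x'_t$ in the first case and $e_t'$ in the second. Define a function on states by
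\[
F(\sigma)\coloneqq\frac{55}{b}\sum_{i=1}^n\frac{\mu_i\{\sigma\}}{w(\sigma)}.
\]
We claim that
\begin{equation}\label{eq:expand}
W(\gamma,\gamma')\leq\frac{e^2}{b}\sum_{\mathcal S}\ \prod_{I\in\mathcal S}F(\text{state of $\gamma'$ in }I),
\end{equation}
where $\mathcal S$ ranges over all families of pairwise disjoint slots, including the empty one.

Let $A\coloneqq\{t\geq1:~x_t'\in S(\gamma)\}$ and $u_t\coloneqq2\lambda|B_{e'_t}\cap U(\gamma)|\in[0,2]$. Then $W\leq b^{-1-|A|}\exp(\sum_tu_t)$. The indices $t\in\{1\}\cup A\cup(A+1)$ contribute at most $e^{2+4|A|}$ to the exponential. Split the remaining indices by parity, and let $A'$ be a class with the larger sum of the $u_t$. We obtain
\[
W\leq\frac{e^2}{b}\Big(\frac{e^4}b\Big)^{|A|}\prod_{t\in A'}\big(1+(e^{2u_t}-1)\big).
\]
The slots $\{t\}$, $t\in A$, and $[t-1,t]$, $t\in A'$, are pairwise disjoint. For $t\in A$ we have $e^4/b\leq F(x_t')$. Moreover, $\lambda v(r)^2\leq1/\lambda\leq1/b$, so
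\[
e^{2u_t}-1\leq27u_t\leq54\lambda\sum_i|B_{e_t'}\cap B_{e_i}|\leq F(e_t').
\]
Expanding the product gives \eqref{eq:expand}.\\

\textbf{Step 2:} \textit{The contribution of one family.} Consider slots $[s_1,t_1],\dots,[s_k,t_k]$ in increasing order, where $t_a-s_a\in\{0,1\}$. Set $t_0\coloneqq0$,
\[
g_a\coloneqq s_a-t_{a-1}\geq1,\qquad K_a\coloneqq K_{t_{a-1},s_a}\in\cK_{g_a}.
\]
Apply Lemma~\ref{lem:cut}(b) at the endpoints of the slots. With $\sigma_0=o$, the probability that $\gamma'$ has states $\sigma_1,\dots,\sigma_k$ in these slots is at most
\[
\prod_{a=1}^k256g_a\,K_a(\sigma_{a-1}^+,\sigma_a^-)\,w(\sigma_a).
\]
Since $\mu_1\geq\delta_o$, the expectation of the corresponding term in the sum \eqref{eq:expand} is at most
\[
\Big(\prod_{a=1}^k\frac{Cg_a}b\Big)\sum_{i_1,\dots,i_k}\int\prod_{a=1}^kK_a(\sigma_{a-1}^+,\sigma_a^-)\,\mu_{i_0}(d\sigma_0)\cdots\mu_{i_k}(d\sigma_k),\qquad i_0\coloneqq1.
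\]
View $K(\sigma^+,\tau^-)$ as an operator from $L^2(\mu_{i'})$ to $L^2(\mu_i)$, and let $h_K(i,i')$ be its Hilbert--Schmidt norm. Each $\mu_i$ has mass $3$, so the integral above is at most $3\prod_ah_{K_a}(i_{a-1},i_a)$.\\

\textbf{Step 3:} \textit{Using sparseness.} Let $K\in\cK_g$ and fix $i$. By Lemma~\ref{lem:cut}(a), we always have $h_K(i,i')\leq3\max K\leq Cg^{-12}/N$. If $T\coloneqq|i-i'|\geq\max\{2T_0,2Mg\}$, then (S1) and the symmetry of $\Phi_T$ give
\[
I_K(e_i,e_{i'})\leq\Phi_T(e_i,e_{i'})\leq T^{-4}/N,
\]
and therefore
\[
h_K(i,i')\leq\big(\max K\cdot I_K(e_i,e_{i'})\big)^{1/2}\leq Cg^{-6}T^{-2}/N.
\]
There are at most $Cg$ other values of $i'$. Hence $\sum_{i'}h_K(i,i')\leq Cg^{-6}/N$.

Summing successively over $i_k,\dots,i_1$, the expectation in Step 2 is at most $3\prod_a\big(Cg_a^{-5}/(bN)\big)$. A family of slots is determined by its gaps $g_a$ and by the type of each slot. We conclude that
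\[
\E[W(\gamma,\gamma')]\leq\frac{3e^2}b\sum_{k\geq0}\Big(\frac{2C}{bN}\sum_{g\geq1}g^{-5}\Big)^k,
\]
which is at most $6e^2/b$ if $bN$ is large enough.
\end{proof}

\section{Flattening}\label{sec:flat}

In this section we prove Proposition~\ref{prop:flat}. We regard functions on $V$ as row vectors and write $\|\cdot\|$ for the $\ell^2$ norm. For a symmetric stochastic kernel $\Pi$, let
\[
\cE_\Pi(f)\coloneqq\|f\|^2-\langle f,f\Pi\rangle=\frac12\sum_{x,y}\Pi(x,y)(f(x)-f(y))^2.
\]
The main step is a Nash inequality whose constant depends neither on $\Pi$ nor on $r$.

\begin{lemma}\label{lem:nash}
Let $\Pi$ be an invariant symmetric stochastic kernel with $\max\Pi\leq q$. Let $f$ be a finitely supported probability vector with $\|f\|^2\leq q$. Then
\[
\cE_\Pi(f)+\cE_{P^2}(f)\geq c\,\|f\|^2\big(\|f\|^2/q\big)^{1/26}.
\]
\end{lemma}

\begin{proof}
By unimodularity, $\mathrm{Aut}(G)$ has a bi-invariant Haar measure giving mass $1$ to each set $\{\phi:~\phi x=y\}$. Define an invariant pseudo-metric on $V$ by
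\[
\psi(x,y)^2\coloneqq\int\big(f(\phi x)-f(\phi y)\big)^2\,d\phi.
\]
For every invariant symmetric stochastic kernel $\Pi'$, we have
\begin{equation}\label{eq:energy}
\sum_y\Pi'(o,y)\,\psi(o,y)^2=2\cE_{\Pi'}(f).
\end{equation}
Also $\psi(o,y)^2=2\|f\|^2-2\int f(\phi o)f(\phi y)\,d\phi$, and these integrals sum to $1$ over $y$. Hence
\begin{equation}\label{eq:few}
\big|\{y:~\psi(o,y)\leq\|f\|\}\big|\leq2/\|f\|^2.
\end{equation}

Set $\theta^2\coloneqq8(\Delta+1)\big(\cE_\Pi(f)+\cE_{P^2}(f)\big)$. Let $H$ be the graph on $V$ in which distinct $x,y$ are adjacent when $\psi(x,y)\leq\theta$. It is invariant under $\mathrm{Aut}(G)$.

We first check that $H$ contains $G$. Let $y$ be a neighbor of $o$ in $G$. Both $B(o,2r)$ and $B(y,2r)$ contain $B(o,2r-1)$, so the measure $\min\{P^2(o,\cdot),P^2(y,\cdot)\}$ has mass at least $v(2r-1)/v(2r)\geq1/(\Delta+1)$. Integrate $\psi(o,y)^2\leq2\psi(o,z)^2+2\psi(y,z)^2$ against this measure. By \eqref{eq:energy}, we get $\psi(o,y)\leq\theta$. In particular $\theta>0$, since $f$ is not constant.

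Next, \eqref{eq:energy} and Markov's inequality show that $\Pi(o,\cdot)$ gives mass at least $1/2$ to $\{y:~\psi(o,y)\leq\theta\}$. So $v_H(1)\geq1/(2q)$.

Let $n\coloneqq\lfloor\|f\|/\theta\rfloor$, and suppose that $n\geq1$. By \eqref{eq:few} and the triangle inequality, $v_H(n)\leq2/\|f\|^2$. Thus $H$ is locally finite. It is connected and has superpolynomial growth, because it contains $G$. So \eqref{eq:uniform} gives
\[
c_0n^{52}/(2q)\leq2/\|f\|^2.
\]
Whether or not $n\geq1$, we conclude that $\|f\|/\theta\leq n+1\leq C(q/\|f\|^2)^{1/52}$. Squaring gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $q\coloneqq\max Q$ and fix $x\in V$. Set $f_t\coloneqq(QP)^t(x,\cdot)$ and $a_t\coloneqq\|f_t\|^2/q$. Doubly stochastic kernels are contractions of $\ell^2$, so $a_t$ is non-increasing, and $a_1\leq1$. The kernel $\Pi\coloneqq QQ^{\mathsf T}$ is invariant, symmetric and stochastic, with $\max\Pi\leq q$. For $t\geq1$,
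\[
\cE_\Pi(f_t)=\|f_t\|^2-\|f_tQ\|^2\leq q(a_t-a_{t+1}).
\]
Write $f_t=fP$ with $f\coloneqq f_{t-1}Q$. Since $P$ is a self-adjoint contraction,
\[
\cE_{P^2}(f_t)=\|fP\|^2-\|fP^2\|^2\leq\|f\|^2-\|fP\|^2\leq q(a_{t-1}-a_t).
\]
Lemma~\ref{lem:nash} now gives $a_{t-1}-a_{t+1}\geq c\,a_{t+1}^{1+1/26}$. As $a_{t+1}\leq1$, this implies
\[
a_{t+1}^{-1/26}-a_{t-1}^{-1/26}\geq c,
\]
and hence $a_t\leq Ct^{-26}$. Finally, for every $M\geq2$, the Cauchy--Schwarz inequality yields
\[
\big(Q(PQ)^{M-1}\big)(x,y)=\sum_zf_{M-1}(z)Q(z,y)\leq\sqrt{qa_{M-1}}\,\sqrt q\leq CM^{-13}q.
\]
Here $C$ depends only on $\Delta$, and it remains to take $M\geq\max\{16,2C\}$.
\end{proof}

\section{Lower bounds and the dichotomy}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(iii)]
Assume that $b\,v(2R+1)\leq1/2$. Call a vertex $z$ a \emph{hole} if $B(z,R)$ contains no nucleus. A black vertex that is not a hole has a black nucleus within distance $R$.

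Given an infinite self-avoiding black path from $o$ in $G$, we extract a sequence $y_1,y_2,\dots$ as follows. Let $z$ be the current vertex, initially $o$. If $z$ is a hole, set $y_k\coloneqq z$ and $A_k\coloneqq B(z,2R)$. Otherwise, let $y_k$ be a black nucleus in $B(z,R)$ and set $A_k\coloneqq B(y_k,R)$. The next current vertex is the one following the last visit of the path to $A_k$.

All later current vertices lie outside $A_k$. So the selected nuclei are distinct, and the balls of radius $R$ around the selected holes are disjoint. These balls contain none of the selected nuclei. Furthermore, $d(y_k,y_{k+1})$ is at most $2R+1$ if $y_k$ is a nucleus, and at most $3R+1$ if it is a hole. By independence and a union bound, the probability that such a sequence of length $n$ exists is at most
\[
v(R)\Big(b\,v(2R+1)+e^{-\lambda v(R)}v(3R+1)\Big)^n\leq v(R)\,(3/4)^n.
\]
Letting $n\to\infty$ shows that there is almost surely no infinite black cluster.
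\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has superpolynomial growth. As $\lambda\to0$ we have $r\to\infty$, and by definition of $r$,
\begin{equation}\label{eq:vr}
1/(\Delta+1)\leq\lambda v(r)\leq1.
\end{equation}
If $G$ is unimodular, Theorem~\ref{thm:bounds}(i) gives $p_c(\lambda)\leq Cv(r)/v(2r)$, which tends to $0$ by Theorem~\ref{thm:growth}(b). Otherwise $G$ has exponential growth, and Theorem~\ref{thm:bounds}(ii) gives $p_c(\lambda)\leq Cv(r)\,\gr^{-2r}\to0$.

Now suppose that $G$ has polynomial growth. By Theorem~\ref{thm:growth}(c), there is an integer $K$ such that $v(7n)\leq Kv(\lfloor n/2\rfloor)$ for all $n\geq1$. Let $A\geq2$ and $\lambda\in(0,1]$, and let $\rho\geq1$ be minimal with $\lambda v(\rho)\geq A$. Then $\lambda v(\rho)\leq(\Delta+1)A$. Take a maximal set $\mathcal N\subset V$ whose points are at mutual distances greater than $\rho$. Comparing volumes, each ball of radius $6\rho$ contains at most $K$ points of $\mathcal N$.

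Call $z\in\mathcal N$ \emph{bad} if $B(z,\rho)$ contains no nucleus or $B(z,3\rho)$ contains a black nucleus. This has probability at most
\[
\varepsilon\coloneqq e^{-A}+pK(\Delta+1)A.
\]
If $z$ is not bad, the nearest nuclei of each vertex of $B(z,\rho)$ lie in $B(z,3\rho)$, so $B(z,\rho)$ is white. An infinite black cluster therefore produces an infinite sequence of distinct bad points, with consecutive distances at most $3\rho$. From a given point, there are at most $K^n$ possible such sequences of length $n$. Each of them contains at least $n/K$ points at mutual distances greater than $6\rho$, and these points are bad independently. So there is no infinite black cluster if $K\varepsilon^{1/K}<1$. This holds for $A$ large and then $p$ small, both chosen independently of $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
The minimality of $R$ and the submultiplicativity of $v$ give $\lambda v(R-1)\leq C+3\log v(R-1)$. Therefore
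\[
\lambda^{-1}\leq v(R)\leq C\lambda^{-1}\log(1/\lambda).
\]
Since $v(2R+1)\leq Cv(R)^2$, the first claim follows from Theorem~\ref{thm:bounds}(iii).

Together with \eqref{eq:vr}, the last display shows that $\log v(r)\sim\log v(R)\sim\log(1/\lambda)$. If $\log v$ is regularly varying with index $\alpha$, then both $v(2r)$ and $v(2R+1)$ equal $\lambda^{-2^\alpha+o(1)}$. In the unimodular case, parts (i) and (iii) of Theorem~\ref{thm:bounds} give the result. If $G$ has exponential growth, then $\log v(n)\sim n\log\gr$, so that $\alpha=1$ and $\gr^{2r}=\lambda^{-2+o(1)}$. We then use parts (ii) and (iii).
\end{proof}

\end{document}
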